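\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\calT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[One-Rule Length-Preserving Systems]{One-Rule Length-Preserving Systems: Rationality and Lilin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine when a single length-preserving rewriting rule $u \to v$
generates a rational relation. Lilin conjectured in 1991 that, for $u \neq v$,
rationality fails exactly when $u = xyz$ and $v = zyx$ for some words $x$, $y$
and $z$. We give a counterexample over two letters. We then prove that the
relation is rational if and only if the rule cannot interchange two words in
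any number of steps, and if and only if the rule terminates on cyclic words.
It follows that rationality is decidable, and that the derivational complexity
of such a rule is either linear or quadratic. The proof combines a simulation
by bounded buffers with a result on words of bounded growth in free groups.
\end{abstract}

\section{Introduction}

A rewriting rule $u \to v$ is \textit{length-preserving} if $|u| = |v|$. Even
one such rule can generate a relation beyond the reach of finite automata, as
the example $ab \to ba$ shows. The same behaviour appears whenever $u$ and $v$
are distinct and \textit{quasi-conjugate}, meaning that $u = xyz$ and $v = zyx$
for some possibly empty words, since the rule then interchanges $xy$ and $zy$.
In 1991 Lilin conjectured that a length-preserving rule with distinct sides
generates a rational relation if and only if its sides are not
quasi-conjugate (see \cite{LR14}). Latteux and Roos \cite{LR14} proved the
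``only if'' part, and established the ``if'' part for two classes of rules.
They later attached to each rule a canonical automaton, which is finite exactly
when the relation is rational \cite{LR15}. As far as we know, both the
conjecture and the decidability of rationality have remained open.

Here we settle both questions. The conjecture is false: there is a
counterexample whose sides have length $18$. What fails is only the expectation
that an interchange of two words can always be made in one step. Our main
theorem says that the relation is rational if and only if no interchange is
possible in any number of steps. This is equivalent to preservation of regular
languages, to a linear bound on the length of derivations, and to termination
on cyclic words in the sense of \cite{ZKB14}. All of these properties turn out
to be decidable.

Our starting point is the method by which Kambites \cite{Kambites09} showed that
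small overlap monoids have rational word problem. A rewriting process is
simulated from left to right, with the unfinished work held in a buffer, and a
bound on the buffer turns the simulation into a finite transducer. We take as
buffer the list of rewriting steps which straddle the current position. This is
a crossing sequence in the sense of Hennie \cite{Hennie65}, and the resulting
criterion for rationality should be regarded as a variant of that in
\cite{LR15}. The main work is to understand what happens when no bound exists.
We show that the buffer evolves under an endomorphism of a free group, and that
when it is fullest it neither grows nor shrinks by much. Train track theory
\cite{BH92,FH11} then yields a periodic buffer, from which we read off an
interchange.

The rest of the paper has five sections. Section~\ref{sec_prelim} fixes
terminology and describes derivations by means of their columns.
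Section~\ref{sec_buffers} contains the automata-theoretic arguments and the
counterexample, and is entirely elementary. Section~\ref{sec_free} proves the
result which we need about free groups. The main theorem is proved in
Section~\ref{sec_main}, and Section~\ref{sec_cons} draws some consequences.

\section{Preliminaries}\label{sec_prelim}

Let $A$ be a finite alphabet. We write $\epsilon$ for the empty word and $w^R$
for the reverse of a word $w$. Positions in $w$ are numbered from $0$, and $w_i$
is the letter in position $i$. A relation on $A^*$ is \textit{rational} if it is
accepted by a finite automaton with edges labelled by pairs of words. The image
of a regular language under a rational relation is regular \cite{Berstel79}.

Throughout, $u$ and $v$ are distinct words of the same length $L$. We write
$xuy \to xvy$, and call this a \textit{step at position} $p = |x|$; it
\textit{covers} the positions $p, \dots, p+L-1$. A \textit{derivation} is a
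sequence of consecutive steps. We write $w \to^* w'$, and call $w'$ a
\textit{descendant} of $w$, if there is a derivation from $w$ to $w'$. We write
$w \to^+ w'$ if there is a non-empty one.

Let $\alpha$ and $\beta$ be the first and last positions at which $u$ and $v$
differ. If $A$ is ordered so that $v_\alpha < u_\alpha$, then each step lowers a
word lexicographically. So there are no infinite derivations. The situation is
different for \textit{cyclic words}, that is, conjugacy classes $[w]$ of words,
on which the rule acts by $[uz] \Rightarrow [vz]$. We say that the rule
\textit{terminates on cyclic words} if there is no infinite sequence of such
steps.

Given a derivation and $p \in \Z$, let $n_p$ be the number of its steps at
position $p$. The \textit{activity} of the derivation is the largest of the
$n_p$. The rule has \textit{bounded activity} if there is a common bound for the
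activities of all derivations.

For a word $w$, let $w(X)$ be the sum of the monomials $X^i$ for which
$w_i = u_\alpha$. Put $D(X) = v(X) - u(X)$, a non-zero polynomial of degree less
than $L$. A derivation from $w$ to $w'$ satisfies
\begin{equation}\label{eq_poly}
w'(X) - w(X) \ = \ N(X) D(X), \qquad \text{where } N(X) = \sum_p n_p X^p.
\end{equation}

A \textit{commutation} is a triple of words $(t,P,Q)$ such that $t$ is a suffix
of both $tP$ and $tQ$, and
$$tPQ \ \to^+ \ tQP.$$
Here $P$ and $Q$ are necessarily non-empty. If $W$ is a product of copies of $P$
and $Q$ then $t$ is a suffix of $tW$, so any adjacent pair $PQ$ in $tW$ can be
interchanged. In particular $(t,P^i,Q^j)$ is a commutation for all $i,j \geq 1$.
The notion is left-right symmetric: if $tP = P't$ and $tQ = Q't$, then
$(t^R, Q'^R, P'^R)$ is a commutation for the rule $u^R \to v^R$.

A \textit{column} is a finite or bi-infinite word over $\{0, \dots, L-1\}$ in
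which $v_j = u_{j'}$ whenever $j'$ immediately follows $j$. A finite non-empty
column with first letter $j$ and last letter $j'$ \textit{leads from} $u_j$
\textit{to} $v_{j'}$. The empty column leads from each letter of $A$ to itself.
From a column $C$ we form two words over $\{1, \dots, L-1\}$. The word $C^-$ is
obtained by deleting every $0$. The word $C^+$ is obtained by deleting every
$L-1$ and adding one to each remaining letter.

Consider a derivation from $w$ to $w'$. Its \textit{$i$th column} $C_i$ lists,
in order of application, the numbers $i-p$ for the steps which cover $i$, where
$p$ is the position of the step. This is a column leading from $w_i$ to $w_i'$.
The \textit{$i$th buffer} is $K_i = C_i^- = C_{i-1}^+$. It records the steps
which cover both $i-1$ and $i$, so that
\begin{equation}\label{eq_length}
|K_i| \ = \ n_{i-1} + \dots + n_{i-L+1}.
\end{equation}
We take $K_i = \epsilon$ for $i \leq 0$ and for $i \geq |w|$. These local
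conditions characterise derivations.

\begin{proposition}\label{prop_glue}
Let $w$ and $w'$ have length $n$, and for $0 \leq i < n$ let $C_i$ be a finite
column leading from $w_i$ to $w'_i$. Suppose that $C_0^- = C_{n-1}^+ = \epsilon$
and that $C_{i-1}^+ = C_i^-$ for $0 < i < n$. Then the $C_i$ are the columns of
a derivation from $w$ to $w'$.
\end{proposition}
\begin{proof}
The equations match each occurrence of a letter $j < L-1$ in $C_{i-1}$ with an
occurrence of $j+1$ in $C_i$. So the occurrences fall into chains, each running
from a $0$ in some $C_p$ to an $L-1$ in $C_{p+L-1}$.

We order the chains linearly, in a way which agrees with every column. Suppose
this has been done for the chains starting before $i$. Those among them which
meet $C_i$ appear in $C_i$ in the same order as in $C_{i-1}$. Hence the chains
starting at $i$ can be inserted in the places which $C_i$ prescribes.

Now take the chains in order, applying the rule at $p$ for a chain which starts
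at $p$. The steps covering $i$ occur in the order given by $C_i$. Since $C_i$ is
a column leading from $w_i$ to $w_i'$, each of them finds in position $i$ the
letter it requires, and the letter finally left there is $w_i'$.
\end{proof}

\section{Buffers and Commutations}\label{sec_buffers}

In this section we give a sufficient condition for rationality and an
obstruction to it. The obstruction is enough to refute Lilin's conjecture.

\begin{theorem}\label{thm_buffer}
For each $k \geq 1$, the pairs of words joined by a derivation of activity at
most $k$ form a rational relation, for which an automaton can be effectively
constructed. Moreover, one can decide whether every derivation has activity less
than $k$.
\end{theorem}
\begin{proof}
Take as states the words over $\{1, \dots, L-1\}$ with at most $k$ occurrences
of each letter. Let $\epsilon$ be the initial state and the only terminal state.
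For each column $C$ which has at most $k$ occurrences of each letter and leads
from $a$ to $b$, include an edge from $C^-$ to $C^+$ labelled $(a,b)$. By
Proposition~\ref{prop_glue}, the successful paths are exactly the sequences of
columns of derivations of activity at most $k$.

A derivation of activity at least $k$ has an initial part of activity exactly
$k$. So there is one if and only if some successful path uses a column with $k$
occurrences of $0$, and this can be checked.
\end{proof}

\begin{proposition}\label{prop_comm}
If the rule has a commutation, then some regular language has a non-regular set
of descendants. In particular, $\to^*$ is not rational.
\end{proposition}
\begin{proof}
Let $(t,P,Q)$ be a commutation. Passing to powers, we may assume that
$|P| = |Q| = \ell$. Put $\Delta = Q(X) - P(X)$. Applying \eqref{eq_poly} to
$tPQ \to^+ tQP$ gives
$$X^{|t|} (1 - X^\ell) \Delta \ = \ N D \qquad \text{with } N(1) > 0.$$
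Thus $\Delta \neq 0$, so that $P \neq Q$, and $D$ vanishes at $1$ to a higher
order than $\Delta$ does.

Suppose that $t(PQ)^n \to^* tQ^iP^j$, so that $i+j = 2n$. By \eqref{eq_poly},
$D$ divides $X^{|t|} \Delta S$, where
$$S \ = \ \sum_{0 \leq k < i} X^{k\ell} - \sum_{0 \leq k < n} X^{(2k+1)\ell}.$$
Hence $0 = S(1) = i - n$. Conversely, $t(PQ)^n \to^* tQ^nP^n$ for all $n$. So the
descendants of $t(PQ)^*$ meet $tQ^*P^*$ in $\{ tQ^nP^n \mid n \geq 0 \}$. This is
not regular, because $P$ and $Q$ are distinct words of equal length.
\end{proof}

\begin{theorem}\label{thm_counter}
The words
$$u = babbaaabbabaababba \qquad \text{and} \qquad v = abbabaababbaaabbab$$
are not quasi-conjugate, but the relation generated by $u \to v$ is not
rational. Thus Lilin's conjecture is false.
\end{theorem}
\begin{proof}
Put
\begin{align*}
x &= bab, & y &= baa, & z &= abbabaababba, \\
x' &= babbaaabbab, & y' &= aab, & z' &= abba.
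\end{align*}
Then $u = xyz = x'y'z'$ and $v = zy'x = z'yx'$. With $P = x'y'xy$ and
$Q = zy'z'y$ we have
\begin{align*}
PQ \ = \ x'y' \, u \, y'z'y \ &\to \ x'y' \, v \, y'z'y \ = \ uyuy \ \to \ vyuy \\
&\to \ vyvy \ = \ zy' \, u \, y'xy \ \to \ zy' \, v \, y'xy \ = \ QP.
\end{align*}
So $(\epsilon,P,Q)$ is a commutation, and Proposition~\ref{prop_comm} applies.

Now suppose that $u = U_1U_2U_3$ and $v = U_3U_2U_1$. Since
$v = u^R = U_3^R U_2^R U_1^R$, each $U_i$ is a palindrome. A palindromic prefix
of $u$ of length at least $4$ ends in $bbab$, and a palindromic suffix of length
at least $5$ begins with $abbab$. Each of these words occurs just once in $u$.
It follows that the palindromic prefixes have lengths $0$, $1$, $3$ and $11$,
and the palindromic suffixes have lengths $0$, $1$, $4$ and $12$. Hence
$$U_2 = u_i \cdots u_{j-1} \qquad \text{with } i \in \{0,1,3,11\}, \quad j \in \{6,14,17,18\}, \quad i < j.$$
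The same lists of lengths exclude $i = 0$ and $j = 18$. Comparing the first and
last letters of $U_2$ leaves only $(i,j) = (1,6)$, $(3,14)$ and $(3,17)$. These
give $abbaa$, $baaabbabaab$ and $baaabbabaababb$, none of which is a palindrome.
\end{proof}

\section{Words of Bounded Growth in Free Groups}\label{sec_free}

This section is independent of the preceding ones. Let $F$ be a free group with
a fixed finite basis, and let $\varphi$ be an endomorphism of $F$. We identify
elements with reduced words. A reduced word $y_0 \cdots y_{r-1}$ is
\textit{$(m,B)$-steady} if there are $d_0, \dots, d_r \in F$, each of length at
most $B$, such that
\begin{equation}\label{eq_steady}
d_{g+1} \ = \ y_g^{-1} \, d_g \, \varphi^m(y_g)
\end{equation}
for $0 \leq g < r$. Labels of this kind were used by Goldstein and Turner
\cite{GT86} to study fixed subgroups. We shall show that long words which
neither grow nor shrink much under iteration acquire long steady factors. The
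argument is in the spirit of Brinkmann's proof \cite{Brinkmann00} that
automorphisms without periodic conjugacy classes are hyperbolic.

\begin{theorem}\label{thm_free}
Let $H$ be a finitely generated subgroup of $F$ with $\varphi(H) = H$. Let
$h_1, h_2, \dots$ be elements of $H$ with $|h_k| \to \infty$. Suppose there is a
constant $c$ such that, for each $n \geq 0$,
$$c^{-1} |h_k| \ \leq \ |\varphi^n(h_k)| \ \leq \ c |h_k| \qquad \text{for all sufficiently large } k.$$
Then there exist $m \geq 1$ and $B$ with the following property. For every $R$
there is an $n$ such that the greatest number of disjoint $(m,B)$-steady factors
of length $R$ in $\varphi^n(h_k)$ tends to infinity with $k$.
\end{theorem}

We first recall some terminology. Let $f$ be a homotopy equivalence of a finite
connected graph $\Gamma$, taking vertices to vertices and edges to edge paths.
By a \textit{path} we mean a reduced edge path, and $f_\#\sigma$ denotes the
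reduction of $f(\sigma)$. A \textit{Nielsen path} is a path fixed by $f_\#$, and
a \textit{Nielsen segment} is a subpath of a Nielsen path. A \textit{splitting}
is a factorisation $\sigma = \sigma_1 \cdots \sigma_r$ into \textit{terms} such
that $f^n_\#\sigma = f^n_\#\sigma_1 \cdots f^n_\#\sigma_r$, without
cancellation, for all $n \geq 0$. We use three known results.
\begin{itemize}
\item[(F1)] For each such $f$ there is a constant $\lambda$ such that
$|f_\#(\sigma\sigma')| \geq |f_\#\sigma| + |f_\#\sigma'| - 2\lambda$ whenever
$\sigma\sigma'$ is reduced \cite{Cooper87}.
\item[(F2)] The fixed subgroup of an automorphism of a finitely generated free
group is finitely generated \cite{Gersten87}.
\item[(F3)] Every outer automorphism of a finitely generated free group has a
positive power represented by a map $f$ with the following property. There is a
finite set $\calT$ of paths such that, for each path $\sigma$ and all large $n$,
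the path $f^n_\#\sigma$ is trivial or has a splitting whose terms are Nielsen
paths, exceptional paths or members of $\calT$
\cite[Definition~4.4, Lemma~4.25, Theorem~4.28 and Lemma~4.42]{FH11}.
\end{itemize}
The \textit{exceptional paths} in (F3) have the form $E w^p \overline{E'}$ with
$p \in \Z$. Here $(E,w,E')$ is one of finitely many triples in which $E$ and
$E'$ are edges, $w$ is a closed Nielsen path, $f_\#E = Ew^d$ and
$f_\#E' = E'w^{d'}$ with $d \neq d'$. In the language of \cite{FH11}, the set
$\calT$ consists of edges and of connecting paths in zero strata, the latter
being forests. In rank one, (F3) is trivial.

Call a path $\tau$ \textit{growing} if $|f^n_\#\tau| \to \infty$. Exceptional
paths are growing, and $f_\#$ takes them to exceptional paths.

\begin{lemma}\label{lem_growing}
In (F3) we may assume that every member of $\calT$ is growing.
\end{lemma}
\begin{proof}
A path which is not growing has an eventually periodic orbit under $f_\#$. So we
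may choose $q \geq 1$ such that $f^q_\#\tau$ is fixed by $f^q_\#$ for every
non-growing $\tau \in \calT$. Replace $f$ by $f^q$, and $\calT$ by the images
under $f_\#^q$ of its growing members. The splittings required are the images
under $f_\#^q$ of those given by (F3).
\end{proof}

\begin{lemma}\label{lem_displace}
There is a constant $B_0$ such that, for every lift of a Nielsen segment to the
universal cover of $\Gamma$, some lift of $f$ moves each of its vertices a
distance at most $B_0$.
\end{lemma}
\begin{proof}
Let $z$ be a vertex fixed by $f$. Choose a lift $\tilde z$, and the lift
$\tilde f$ which fixes it. The covering translations commuting with $\tilde f$
form a group $\Lambda$, which is finitely generated by (F2). Two fixed vertices
of $\tilde f$ over the same vertex of $\Gamma$ differ by an element of
$\Lambda$. Hence $\Lambda$ has finitely many orbits on the fixed vertices and,
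being finitely generated, on the vertices of the subtree which they span.

The distance by which $\tilde f$ moves a vertex is constant on orbits, so it is
bounded on this subtree. Every Nielsen path starting at $z$ lifts to the
subtree, and its other lifts are dealt with by conjugates of $\tilde f$. There
are only finitely many choices of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_free}]
Finitely generated free groups are Hopfian, so $\varphi$ restricts to an
automorphism of $H$. Let $f : \Gamma \to \Gamma$ represent its $m$th power, as
in Lemma~\ref{lem_growing}. Then $H$ acts on the universal cover
$\tilde\Gamma$, and $f$ has a lift $\tilde f$ with
$\tilde f(hz) = \varphi^m(h) \tilde f(z)$. Every lift has the form $s\tilde f$
with $s \in H$. Fix a vertex $z_0$ of $\tilde\Gamma$, and an $H$-equivariant map
$\theta$ from the vertices of $\tilde\Gamma$ to $F$ with $\theta(z_0) = 1$.
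Since $H$ is finitely generated, $\theta$ is a quasi-isometric embedding.

Let $\sigma_k$ be the projection to $\Gamma$ of the path from $z_0$ to $h_kz_0$.
Then $f^n_\#\sigma_k$ has a lift $I_{n,k}$ whose ends lie within a distance
depending only on $n$ of $z_0$ and $\varphi^{mn}(h_k)z_0$. After enlarging $c$,
we therefore have, for each $n$ and all large $k$,
$$c^{-1}|\sigma_k| \ \leq \ |f^n_\#\sigma_k| \ \leq \ c|\sigma_k|.$$

We claim that for every $R$ there is an $n$ such that the greatest number
$\nu$ of disjoint Nielsen segments of length $R$ in $\pi = f^n_\#\sigma_k$ tends
to infinity with $k$.

Let $\calT_R$ consist of $\calT$ and the exceptional paths with $|w^p| < R$.
This is a finite set of growing paths; let $b \geq 1$ bound their lengths. Put
$M = 8c^2(b+R)$, and choose $q$ such that $|f^q_\#\tau| \geq M$ for all
$\tau \in \calT_R$. Let $\lambda$ be the constant of (F1) for $f^q$. Let $\ell$
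be a large integer, to be specified below, and choose $n$ such that the
conclusion of (F3) holds for all paths of length at most $\ell$.

Cut $\sigma_k$ into $J \leq |\sigma_k|/\ell + 1$ paths of length at most $\ell$.
Then $\pi$ is a concatenation of at most $J$ pieces, each a subpath of a path
with a splitting as in (F3). Each piece consists of whole terms, together with
at most two incomplete terms at its ends. Let $r$ be the total number of whole
terms belonging to $\calT_R$. Cutting $\pi$ at the two ends of the run of whole
terms in each piece, and applying (F1) at these cuts, we obtain
\begin{equation}\label{eq_few}
Mr - 4\lambda J \ \leq \ |f^q_\#\pi| \ \leq \ c|\sigma_k|.
\end{equation}

At most $\nu$ whole terms are exceptional and outside $\calT_R$, since each such
term contains a Nielsen segment of length $R$. Delete from $\pi$ the whole and
incomplete terms from $\calT_R$, and the two end edges of the other exceptional
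terms, and cut $\pi$ between its pieces. There are at most $2(r + \nu + 2J)$
deletions, each of length at most $b$. What remains consists of at most
$2r + 2\nu + 5J$ Nielsen segments, whose total length is at most
$R(\nu + 2r + 2\nu + 5J)$. Using \eqref{eq_few}, we get
\begin{align*}
\frac{|\sigma_k|}{c} \ \leq \ |\pi| \ &\leq \ (b+R)(2r + 3\nu + 5J) \\
&\leq \ \frac{|\sigma_k|}{4c} + (b+R)\Big(\frac{8\lambda}{M} + 5\Big) J + 3(b+R)\nu.
\end{align*}
We choose $\ell$ so large that the middle summand is at most $|\sigma_k|/4c$ for
large $k$. The claim follows.

It remains to return to $F$. The maps $z \mapsto \theta(\tilde f z)$ and
$z \mapsto \varphi^m(\theta z)$ are a bounded distance apart, because they
transform in the same way under $H$, which has finitely many orbits of vertices.
Also, $\theta$ carries each path to within a uniformly bounded Hausdorff
distance of the geodesic joining the images of its ends.

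Let $I$ be a lift of a Nielsen segment, and let $s\tilde f$ be given by
Lemma~\ref{lem_displace}. It follows that $x \mapsto s\varphi^m(x)$ moves each
point of the geodesic corresponding to $I$ by at most a constant $B$, which is
independent of $I$. The elements $x^{-1}s\varphi^m(x)$, as $x$ runs along this
geodesic, satisfy \eqref{eq_steady}. So its label is $(m,B)$-steady.

Finally, take the disjoint long Nielsen segments which the claim provides in
$I_{n,k}$. Discard those near the ends of $I_{n,k}$, whose number is bounded in
terms of $n$. Trim a uniformly bounded amount from the ends of the geodesics
corresponding to the others. What is left is a family of disjoint long steady
factors of $\varphi^{mn}(h_k)$.
\end{proof}

\section{Rationality of One-Rule Systems}\label{sec_main}

We now show that the sufficient condition and the obstruction of
Section~\ref{sec_buffers} between them account for every rule.

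\begin{theorem}\label{thm_main}
Let $u$ and $v$ be distinct words of the same length. Then the following are
equivalent for the rule $u \to v$:
\begin{itemize}
\item[(i)] the relation $\to^*$ is rational;
\item[(ii)] the set of descendants of every regular language is regular;
\item[(iii)] the rule has bounded activity;
\item[(iv)] derivations from words of length $n$ have $O(n)$ steps;
\item[(v)] the rule terminates on cyclic words;
\item[(vi)] the rule has no commutation.
\end{itemize}
\end{theorem}

The difficult implication is that (vi) implies (iii). From here until the end of
Proposition~\ref{prop_main}, \textit{we assume that $u_0 \neq v_0$ and that the
rule does not have bounded activity}. In particular $L \geq 2$. We call a word
\textit{admissible} if it is a factor of a buffer of some derivation.

\begin{lemma}\label{lem_window}
There are a constant $c$, numbers $M_k \to \infty$, and for each $k$ a
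derivation and a position $p_k$ with the following property. For each
$i \in \Z$ and all large $k$, the buffers of the $k$th derivation satisfy
$c^{-1}M_k \leq |K_{p_k+i}| \leq cM_k$.
\end{lemma}
\begin{proof}
Choose derivations with activities $M_k \to \infty$, attained at positions
$p_k$. The upper bound is immediate from \eqref{eq_length}. Passing to a
subsequence, we may assume that $n_{p_k+i}/M_k$ converges for each $i$, say to
$\nu_i \in [0,1]$, with $\nu_0 = 1$. The coefficients on the left of
\eqref{eq_poly} are bounded, so $\sum_j D_j \nu_{i-j} = 0$ for all $i$, where
the $D_j$ are the coefficients of $D$.

A solution of this recurrence which vanishes at $L-1$ consecutive integers is
zero. So the bounded solutions form a finite-dimensional space, on which the sum
of the absolute values at $-1, \dots, -L+1$ is a norm, equivalent to the
supremum norm. Both the space and the supremum norm are invariant under shifts.
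Hence $\nu_{i-1} + \dots + \nu_{i-L+1}$ has a positive lower bound independent
of $i$, and \eqref{eq_length} gives the result.
\end{proof}

Let $F$ be the free group on $e_1, \dots, e_{L-1}$, and put $e_0 = e_L = 1$. We
regard words over $\{1, \dots, L-1\}$ as positive words in $F$. A loopless graph
with at most two edges is bipartite, so we may choose $\chi : A \to \{0,1\}$
with $\chi(u_0) = 0$, $\chi(v_0) = 1$ and $\chi(u_\beta) \neq \chi(v_\beta)$.
Define an endomorphism of $F$ by
$$\varphi(e_j) \ = \ e_1^{\chi(u_j)} \, e_{j+1} \, e_1^{-\chi(v_j)} \qquad (1 \leq j \leq L-1).$$
The formula is also true for $j = 0$. So if $C$ is a finite column leading from
$a$ to $b$, the product telescopes to give
\begin{equation}\label{eq_evolve}
\varphi(C^-) \ = \ e_1^{\chi(a)} \, C^+ \, e_1^{-\chi(b)}.
\end{equation}

\begin{lemma}\label{lem_steady}
There exist $m \geq 1$ and $B$ for which there are arbitrarily long admissible
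$(m,B)$-steady words.
\end{lemma}
\begin{proof}
Let $F_0$ be the normal closure of the $e_j$ with $j > \beta$. For such $j$ we
have $u_j = v_j$, so $\varphi(e_j)$ is conjugate to $e_{j+1}$. Hence
$\varphi^L(F_0) = 1$. If $\beta \geq 1$ then $\varphi(e_\beta)$ is congruent to
$e_1^{\pm 1}$ modulo $F_0$, so that $\varphi(F)F_0$ contains $e_1$, and hence
every $e_j$. Thus $F = \varphi(F)F_0$, and this is also true if $\beta = 0$. It
follows that $H = \varphi^L(F)$ satisfies $\varphi(H) = H$.

With the notation of Lemma~\ref{lem_window}, put $h_k = \varphi^L(K_{p_k})$. By
\eqref{eq_evolve}, $\varphi^n(h_k)$ is obtained from $K_{p_k+L+n}$ by
multiplying on each side by an element whose length is bounded in terms of $n$.
So Theorem~\ref{thm_free} applies. For large $k$, one of the steady factors
which it provides lies within the buffer.
\end{proof}

Fix such $m$ and $B$. We next describe the part of the evolution of a buffer
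which is forced. Let $y$ be a finite or bi-infinite word over
$\{1, \dots, L-1\}$. Insert a $0$ between each pair of adjacent letters $j$ and
$j'$ for which $v_j \neq u_{j'}$. If the result is a column $C$ in which no two
adjacent letters both equal $L-1$, we define $Ty = C^+$.

\begin{lemma}\label{lem_advance}
If $K$ is admissible then $T^nK$ is defined and admissible for all $n$, and is
empty for large $n$. There is an $R$ such that $T^my$ is defined for every
bi-infinite word $y$ whose factors of length $R$ are admissible.
\end{lemma}
\begin{proof}
Let $K$ be a factor of the buffer $K_i$ of some derivation. As $u_0 \neq v_0$,
the column $C_i$ has no factor $00$, and it has a $0$ between consecutive
non-zero letters $j$ and $j'$ exactly when $v_j \neq u_{j'}$. So insertion turns
$K$ into a factor of $C_i$.

Between two steps at a position $p$, the letter at $p+\beta$ must be changed
from $v_\beta$. The first step to do so is at a position $p'$ with
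$p < p' \leq p+\beta$, and so covers $p+L-1$. Hence no two adjacent letters of
$C_i$ both equal $L-1$. Thus $TK$ is defined and is a factor of $K_{i+1}$, which
proves the first statement.

For the second, note that $Ty$ is defined if the factors of $y$ of length $2$
are admissible. Each factor of $Ty$ of length $r$ then lies in $TK$ for some
factor $K$ of $y$ of length $2r+1$. The statement follows by induction.
\end{proof}

We picture words vertically, with earlier letters lower down, and call the
places between adjacent letters \textit{gaps}. A gap between $j$ and $j'$ in a
bi-infinite column $C$ \textit{carries} the letter $v_j = u_{j'}$ of $A$. It
determines a gap of $C^-$ and a gap of $C^+$, and both of these maps on gaps are
surjective and non-decreasing.

Consider the columns which arise in passing from $y$ to $Ty$, $T^2y$, and so on.
A \textit{horizontal path} is a choice of one gap in each of several consecutive
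columns, such that neighbouring choices determine the same gap of the word lying
between them. Its \textit{label} is the word over $A$ carried by these gaps. A
path can be continued into the next column in one or two ways, the latter when a
$0$ is inserted. The \textit{lowest} path from a gap always makes the lower
choice, and the \textit{highest} path the higher. We need three observations.
\begin{itemize}
\item[(P1)] Once a highest path is level with or above a lowest path, it remains
so. This follows from monotonicity.
\item[(P2)] The first $m$ letters of the label of the lowest path from a gap of
$y$ depend only on the $R$ letters below that gap, provided $R$ is large enough.
Indeed, if $j$ lies just below the gap then the first letter is $v_j$, and the
part of $Ty$ below the path is obtained by applying $T$ to the part of $y$ below
it. The same holds for the highest path and the letters above the gap.
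\item[(P3)] If all factors of $y$ are admissible, then the highest path from any
gap meets the lowest path from any higher gap. Indeed, if $K$ is the factor
between the two gaps, then the factor between the paths is successively
$K, TK, T^2K, \dots$ until it is empty.
\end{itemize}

Fix $R$ large enough for Lemma~\ref{lem_advance} and (P2). A \textit{steady
pair} consists of a bi-infinite word $y$, whose factors of length $R$ are
admissible, and elements $d_g \in F$ of length at most $B$ which satisfy
\eqref{eq_steady} for all $g \in \Z$. We index gaps so that $y_g$ lies between
the gaps $g$ and $g+1$, and define $x_g \in F$ by $x_0 = 1$ and
$x_{g+1} = x_gy_g$. For words over $A$, define $\kappa(\epsilon) = 1$ and
$\kappa(Wa) = \varphi(\kappa(W)) \, e_1^{\chi(a)}$.

\begin{lemma}\label{lem_return}
For a steady pair, $T^my$ can be identified with $y$ in such a way that a
horizontal path of length $m$, starting at the gap $g$ and with label $W$, ends
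at the gap $g'$ given by
\begin{equation}\label{eq_return}
x_g^{-1} x_{g'} \ = \ d_g \, \kappa(W).
\end{equation}
\end{lemma}
\begin{proof}
Associate to such a path the element $d_0 \varphi^m(x_g) \kappa(W)$ of $F$.
Apply \eqref{eq_evolve}, in each of the $m$ columns, to the portion lying
between two paths. This shows that the elements associated to the two paths
differ on the right by the factor of $T^my$ between their ends. Every gap of
$T^my$ is the end of a path. So these elements form a line in the Cayley tree of
$F$, along which $T^my$ is written.

By \eqref{eq_steady} we have $d_0\varphi^m(x_g) = x_gd_g$, so the element
associated to the path is $x_gd_g\kappa(W)$. The line therefore lies in a
bounded neighbourhood of the line through the $x_g$, and so coincides with it.
Both words are positive, so they are read in the same direction.
\end{proof}

Let $\lo(g)$ and $\hi(g)$ be the ends of the lowest and highest paths of length
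$m$ from $g$. These are non-decreasing maps from $\Z$ to $\Z$, with
$\lo \leq \hi$. Define the \textit{type} of $g$ to be the pair
$(d_g, \, y_{g-R} \cdots y_{g+R-1})$. By (P2) and \eqref{eq_return}, the numbers
$\lo(g) - g$ and $\hi(g) - g$ are determined by the type of $g$.

If the steady pair has period $N$, then both maps commute with addition of $N$.
Any non-decreasing map $\psi : \Z \to \Z$ with this property has a
\textit{periodic point}, that is, an integer $g$ with $\psi^q(g) = g + aN$ for
some $q \geq 1$ and $a \in \Z$. Its \textit{drift} $\rho(\psi) = aN/q$ is the
limit of $\psi^n(g')/n$ for every $g'$.

\begin{lemma}\label{lem_drift}
There is a periodic steady pair with $\rho(\lo) < \rho(\hi)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_steady} and compactness, there are steady pairs in which all
factors of $y$ are admissible. They form a closed shift-invariant set of
sequences over a finite alphabet, so one of them is uniformly recurrent. We work
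with this pair.

Suppose first that $\lo(g) > g$ for all $g$. Then $y_g$ is the first letter of
$x_g^{-1}x_{\lo(g)}$. By (P2) and \eqref{eq_return}, it is determined by $d_g$
and $y_{g-R} \cdots y_{g-1}$, and hence so is $d_{g+1}$. These data take
finitely many values, so the pair is periodic. If $\hi(g) < g$ for all $g$ then,
in the same way, $y_{g-1}$ and $d_{g-1}$ are determined by $d_g$ and
$y_g \cdots y_{g+R-1}$, and again the pair is periodic. In either case, choose
periodic points $g$ of $\hi$ and $g'$ of $\lo$, with $g < g'$. If the drifts were
equal, we should have $\hi^n(g) < \lo^n(g')$ for arbitrarily large $n$, contrary
to (P1) and (P3). So $\rho(\lo) < \rho(\hi)$.

We may now assume that there are gaps $g$ and $g'$ with $\lo(g) \leq g$ and
$\hi(g') \geq g'$. We claim that either $\hi(s) > s$ for all $s$, or
$\lo(s) < s$ for all $s$. Otherwise there are gaps with $\hi(s) \leq s$ and
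$\lo(s') \geq s'$, and by recurrence we may take $s < s'$. But then
$\hi^n(s) \leq s < s' \leq \lo^n(s')$ for all $n$, again contrary to (P1) and
(P3).

Choose gaps $g_1$ and $g_2$ of the same type with $g_1 \leq g, g' < g_2$, and
repeat the part of the pair between them periodically. Each gap of the result
has the same type as the gap of which it is a copy, so we obtain a periodic
steady pair. The copies of $g$ and $g'$ show that
$\rho(\lo) \leq 0 \leq \rho(\hi)$ for the new pair. By the claim, one of these
inequalities is strict.
\end{proof}

\begin{proposition}\label{prop_main}
If $u_0 \neq v_0$ and the rule does not have bounded activity, then there are
words $P$ and $Q$ with $PQ \to^+ QP$.
\end{proposition}
\begin{proof}
Take the pair of Lemma~\ref{lem_drift}, with period $N$. By
Lemma~\ref{lem_return}, the $m$ columns between $y$ and $T^my$ can be repeated
indefinitely to the left and right. The resulting array has a symmetry $S$ which
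moves it $m$ columns to the right. It also has a symmetry $V$ induced by
shifting $y$ upwards by $N$. As $\lo$ commutes with addition of $N$, the
symmetry $V$ shifts every copy of $y$ by $N$, and so commutes with $S$.

Periodic points give a bi-infinite lowest path $\xi$ invariant under
$\tau = S^qV^a$, and a bi-infinite highest path $\eta$ invariant under
$\tau' = S^qV^b$. We may use the same $q$ for both, and then $a < b$. Far enough
to the left, $\eta$ is below $\xi$, and far enough to the right it is above. By
(P1), among the words lying between the columns there is a first in which $\eta$
is not below $\xi$. In every column to the left of this word, $\eta$ is strictly
below $\xi$. By monotonicity, the two paths therefore pass through a common gap
$z$ of this word. In every column to the right, $\eta$ is level with or above
$\xi$.

Let $P$ be the label of $\xi$ from $z$ to $\tau z$, and let $Q$ be the label of
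$\eta$ from $z$ to $\tau' z$. There are two horizontal paths from $z$ to
$\tau\tau'z$. The first follows $\xi$ and then $\tau\eta$, and has label $PQ$.
The second follows $\eta$ and then $\tau'\xi$, and has label $QP$.

In the first $qm$ columns, the first path is level with or below the second. In
the last $qm$ columns, the two paths are the images under $\tau\tau'$ of the
parts of $\eta$ and $\xi$ just to the left of $z$, so the first is strictly
below the second. The portions of the columns between the two paths thus satisfy
the hypotheses of Proposition~\ref{prop_glue}, and are not all empty. Hence
$PQ \to^+ QP$.
\end{proof}

We now drop the standing assumptions. To remove the common prefix of $u$ and $v$
we use a recoding like that of Adian and Oganesyan \cite{AO78}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Theorem~\ref{thm_buffer} shows that (iii) implies (i). Certainly (i) implies
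(ii), and Proposition~\ref{prop_comm} shows that (ii) implies (vi). It is also
clear that (iii) implies (iv).

Suppose that (v) fails. Then there are $\ell \geq L$ and bi-infinite words
$z^{(0)}, z^{(1)}, \dots$ of period $\ell$, each obtained from the previous one
by applying the rule at all positions in one residue class modulo $\ell$. Start
from the factor of $z^{(0)}$ on the interval $[0,n)$. Suppose that after $r$
rounds our word agrees with $z^{(r)}$ on $[rL, n-rL)$. Apply those steps from
$z^{(r)}$ to $z^{(r+1)}$ which cover only positions in this interval. The result
agrees with $z^{(r+1)}$ on $[(r+1)L, n-(r+1)L)$. Each of the first
$\lfloor n/4L \rfloor$ rounds has at least $n/2\ell - 2$ steps, so (iv) fails.
Thus (iv) implies (v).

Suppose that $(t,P,Q)$ is a commutation. Passing to a power of $P$, we may
assume that $t$ is a suffix of $P$. Then $PPQ \to^+ PQP$, and these two words
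are conjugate. Thus (v) implies (vi).

Finally, suppose that (iii) fails; we must find a commutation. By left-right
symmetry, we may assume that $\alpha \leq L-1-\beta$. Consider the graph with
vertex set $A^\alpha$ and edge set $A^{\alpha+1}$, in which each edge runs from
its prefix to its suffix. Words $w$ of length at least $\alpha$ correspond
bijectively to paths $\hat w$ in this graph. The paths $\hat u$ and $\hat v$
have the same initial vertex and the same terminal vertex, but different first
edges. Steps of the rule $u \to v$ correspond exactly to steps of
$\hat u \to \hat v$ applied to paths, at the same positions. So the new rule
does not have bounded activity. Proposition~\ref{prop_main} gives words $P_1$
and $Q_1$ over the edge set with $P_1Q_1 \to^+ Q_1P_1$.

Say that a word over the edge set has a \textit{break} between two adjacent
edges if they do not form a path. No step straddles a break, and steps neither
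create nor destroy breaks. If $(P_1Q_1)^2$ had a break, then $(P_1Q_1)^n$ would
be divided into $O(n)$ parts of bounded length, rewritten independently, and
derivations from it would have $O(n)$ steps. But $n(n+1)/2$ successive
interchanges can be made in this word. Hence $P_1Q_1$ is a closed path.

Steps preserve the initial vertex of a path, so $P_1$ and $Q_1$ begin at the
same vertex $t$. They are therefore both closed paths at $t$. They correspond to
words $tP$ and $tQ$ which end in $t$, and $tPQ \to^+ tQP$. Thus (vi) implies
(iii), and the proof is complete.
\end{proof}

\section{Consequences}\label{sec_cons}

We finish with some applications of Theorem~\ref{thm_main}. Lilin's conjecture
would have given an immediate test for rationality. Although the conjecture is
false, a test still exists.

\begin{corollary}\label{cor_decide}
There is an algorithm which, given a length-preserving rule, decides whether it
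generates a rational relation, and if so constructs an automaton accepting that
relation.
\end{corollary}
\begin{proof}
The case $u = v$ is trivial. Otherwise, run two searches in parallel. The first
looks for a commutation. The second uses Theorem~\ref{thm_buffer} to look for a
$k$ such that every derivation has activity less than $k$. By
Theorem~\ref{thm_main}, exactly one search succeeds. If it is the second, then
Theorem~\ref{thm_buffer} supplies the automaton.
\end{proof}

Our argument gives no bound on the running time of this algorithm. The same
algorithm decides conditions (ii) and (v), so we also obtain the following.

\begin{corollary}
It is decidable whether a given length-preserving rule preserves regular
languages, and whether it terminates on cyclic words.
\end{corollary}

Two words are \textit{commutatively equivalent} if each letter occurs equally
often in both. Quasi-conjugate words are commutatively equivalent, so the next
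result shows that Lilin's conjecture is true outside this class of rules.

\begin{corollary}
If $|u| = |v|$ and $u$ and $v$ are not commutatively equivalent, then the rule
$u \to v$ generates a rational relation.
\end{corollary}
\begin{proof}
There is a letter whose number of occurrences falls at every step, so condition
(iv) of Theorem~\ref{thm_main} holds.
\end{proof}

The \textit{derivational complexity} of a rule is the function giving the
greatest number of steps in a derivation from a word of length $n$. Bertrand
\cite{Bertrand94}, proving a conjecture of M\'etivier, showed that it is
$O(n^2)$ for a length-preserving rule with distinct sides. We can now say which
rates of growth occur.

\begin{corollary}
A length-preserving rule with distinct sides has derivational complexity
$\Theta(n)$ if it generates a rational relation, and $\Theta(n^2)$ otherwise.
\end{corollary}
\begin{proof}
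The words $u^n$ always give a linear lower bound, so the first case follows from
Theorem~\ref{thm_main}. In the second case there is a commutation $(t,P,Q)$, and
$tP^nQ^n$ admits a derivation with at least $n^2$ steps. Bertrand's theorem gives
the matching upper bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO78}
S.~I. Adian and G.~U. Oganesyan.
\newblock On the word and divisibility problems in semigroups with a single
defining relation.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 42(2):219--225, 1978.

\bibitem{Berstel79}
J.~Berstel.
\newblock {\em Transductions and Context-Free Languages}.
\newblock Teubner, 1979.

\bibitem{Bertrand94}
A.~Bertrand.
\newblock Sur une conjecture d'{Y}ves {M}\'etivier.
\newblock {\em Theoret. Comput. Sci.}, 123(1):21--30, 1994.

\bibitem{BH92}
M.~Bestvina and M.~Handel.
\newblock Train tracks and automorphisms of free groups.
\newblock {\em Ann. of Math. (2)}, 135(1):1--51, 1992.

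\bibitem{Brinkmann00}
P.~Brinkmann.
\newblock Hyperbolic automorphisms of free groups.
\newblock {\em Geom. Funct. Anal.}, 10(5):1071--1089, 2000.

\bibitem{Cooper87}
D.~Cooper.
\newblock Automorphisms of free groups have finitely generated fixed point sets.
\newblock {\em J. Algebra}, 111(2):453--456, 1987.

\bibitem{FH11}
M.~Feighn and M.~Handel.
\newblock The recognition theorem for $\mathrm{Out}(F_n)$.
\newblock {\em Groups Geom. Dyn.}, 5(1):39--106, 2011.

\bibitem{Gersten87}
S.~M. Gersten.
\newblock Fixed points of automorphisms of free groups.
\newblock {\em Adv. in Math.}, 64(1):51--85, 1987.

\bibitem{GT86}
R.~Z. Goldstein and E.~C. Turner.
\newblock Fixed subgroups of homomorphisms of free groups.
\newblock {\em Bull. London Math. Soc.}, 18(5):468--470, 1986.

\bibitem{Hennie65}
F.~C. Hennie.
\newblock One-tape, off-line {T}uring machine computations.
\newblock {\em Information and Control}, 8:553--578, 1965.

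\bibitem{Kambites09}
M.~Kambites.
\newblock Small overlap monoids {II}: automatic structures and normal forms.
\newblock {\em J. Algebra}, 321(8):2302--2316, 2009.
\newblock (Preprint {\tt arXiv:0806.3891}).

\bibitem{LR14}
M.~Latteux and Y.~Roos.
\newblock One-rule length-preserving rewrite systems and rational transductions.
\newblock {\em RAIRO Theor. Inform. Appl.}, 48(2):149--171, 2014.

\bibitem{LR15}
M.~Latteux and Y.~Roos.
\newblock A canonical automaton for one-rule length-preserving string rewrite
systems.
\newblock {\em Inform. and Comput.}, 244:203--228, 2015.

\bibitem{ZKB14}
H.~Zantema, B.~K\"onig, and H.~J.~S. Bruggink.
\newblock Termination of cycle rewriting.
\newblock In {\em Rewriting and Typed Lambda Calculi}, volume 8560 of {\em
Lecture Notes in Comput. Sci.}, pages 476--490. Springer, 2014.

\end{thebibliography}

\end{document}
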